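\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{introcor}[thm]{Corollary}

\newcommand\OO{\mathcal O}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\Gm{\mathbb G_m}
\newcommand\pp{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cQ{\mathcal Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}

\title{Viehweg hyperbolicity for families of open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

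\begin{abstract}
Viehweg's hyperbolicity conjecture fails for families of open varieties, since these can vary over a quasi-abelian variety. We determine how far it fails. Suppose that $V$ carries a log smooth family of maximal variation whose fibers have non-negative log-Kodaira dimension. Then $V$ has non-negative log-Kodaira dimension, and the fibers of its Iitaka fibration are, up to a finite cover and a subset of codimension 2, torus bundles over abelian varieties. Every such bundle occurs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a smooth complex quasi-projective variety, and write $V=\ol V\setminus B$ with $\ol V$ smooth projective and $B$ a simple normal crossings (\emph{snc}) divisor. Its basic invariants are
\[
\ol\kappa(V):=\kappa(\ol V,K_{\ol V}+B),\qquad \ol q(V):=h^0(\ol V,\Omega^1_{\ol V}(\log B)).
\]
When $\ol\kappa(V)=0$ and $\ol q(V)=\dim V$, the quasi-Albanese map of $V$ is birational by Kawamata \cite{Ka81}. It is also proper in codimension 1, by Mendes Lopes, Pardini and Tirabassi \cite{MLPT}. Now a quasi-abelian variety is itself a parameter space for open varieties (see \S\ref{sec:ex}). So one can ask what becomes of these results when the quasi-Albanese map is replaced by an arbitrary moduli map.

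A \emph{log smooth family} $f\colon(X,D)\to V$ is a smooth projective morphism with connected fibers, together with a reduced divisor $D$ that is snc relative to $V$. We think of it as the family of the open varieties $X_v\setminus D_v$, and \emph{we always assume that $\ol\kappa(X_v\setminus D_v)\ge0$ for very general $v$.} For two classes of fibers our question is answered by the solution of Viehweg's conjecture. It is due to Viehweg--Zuo \cite{VZ}, Campana--P\u aun \cite{CP}, Popa--Schnell \cite{PS} and Wei--Wu \cite{WW}.

\begin{thm*}
Assume either that $D=0$ and the fibers have good minimal models, or that the fibers are of log general type. If the birational classes, respectively the log canonical models, of the fibers have maximal variation, then $V$ is of log general type.
\end{thm*}

Here we allow arbitrary fibers. Over a dense open subset of $V$ there is a relative good minimal model $(X',D')$ of $(X,D)$, with a morphism $g\colon X'\to Z$ to the relative log canonical model (Theorem \ref{thm:gmm}). We call the fibers over $v$ and $w$ \emph{twists} of each other if there is an isomorphism $Z_v\cong Z_w$ such that $(X'_v,D'_v)$ and $(X'_w,D'_w)$ are biholomorphic locally over $Z_v$. For fibers with $\ol\kappa=0$ this just means that the minimal models are isomorphic. We say that $f$ has \emph{maximal variation} if, for some choice of $X'$, a very general fiber is a twist of at most countably many others. We say that $f$ is \emph{isotrivial} if any two general fibers are twists of each other.

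Finally, a \emph{nilvariety} is a principal $\Gm^r$-bundle over an abelian variety. It is quasi-abelian when the associated line bundles are numerically trivial. Our main result is the following.

\begin{thm}\label{thm:main}
Let $V$ be the base of a log smooth family of maximal variation. Then:
\begin{itemize}
\item[(a)] $\ol\kappa(V)\ge0$;
\item[(b)] $\ol\kappa(V)=0$ if and only if there are a nilvariety $N$, a closed subset $S\subset N$ of codimension $>1$, and a finite \'etale morphism from $N\setminus S$ onto a dense open subset of $V$.
\end{itemize}
Conversely, every nilvariety is the base of a log smooth family of maximal variation, with $K_{X_v}+D_v\sim0$ for all $v$.
\end{thm}

By the last assertion, the theorem applies to every $V$ whose quasi-Albanese map is generically finite. For such $V$, part (b) is a form of the results of \cite{Ka81,MLPT}.

Maximal variation is inherited by the very general fibers of any fibration of $V$. Applying this to the Iitaka fibration, we obtain the form that Viehweg's conjecture takes for open varieties.

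\begin{introcor}
Let $V$ be the base of a log smooth family of maximal variation. Then either $V$ is of log general type, or the very general fibers of its logarithmic Iitaka fibration are covered by nilvarieties of positive dimension as in Theorem \ref{thm:main}(b).
\end{introcor}

The proof also controls families whose variation is not maximal.

\begin{thm}\label{thm:iso}
Let $V$ be the base of a log smooth family, and assume $\ol\kappa(V)=0$. Then there is a finite \'etale cover $V'$ of a dense open subset of $V$, with $\ol\kappa(V')=0$, having the following property. If $F\subset V'$ is a general fiber of the Albanese map of a smooth compactification of $V'$, then the family is isotrivial along the general fibers of the quasi-Albanese map of $F$.
\end{thm}

We use the cyclic covers of Viehweg and Zuo \cite{VZ} and, like Kebekus and Kov\'acs \cite{KK}, we work on a minimal model of the base. The proofs of Viehweg's conjecture start from a big line bundle built out of direct images of pluricanonical sheaves. No such bundle exists here, and two arguments take its place. The first is an infinitesimal Torelli theorem for the \emph{mixed} Hodge structures of the cyclic covers (Lemma \ref{lm:torelli}). For complete fibers a statement of this kind was proved by Deng \cite{De}, using bigness. The second shows that if $\ol\kappa(V)=0$, then the logarithmic tangent sheaf of the minimal model is flat (Proposition \ref{prop:special}). Log smooth pairs with numerically flat logarithmic tangent bundle were described by Druel and Lo Bianco \cite{DLB}; we prove the singular version that we need.

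Two caveats are in order. Variation is measured modulo twists, so we make no claim about families of twists of a single fiber. Also, we rely on the existence of good minimal models, established in the recent preprints \cite{OAI,HJL}.

\medskip
\noindent{\bf Notation.} The ground field is $\mathbb C$. We set $n:=\dim V$ and $d:=\dim X-n$, and we denote by $\xi$ the generic point of $V$. An open subset is \emph{big} if its complement has codimension $>1$. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension 1.

\section{Preliminaries}

We first construct relative pluricanonical forms with small poles. Then we recall a negativity theorem from Hodge theory, and we study flat logarithmic tangent sheaves.

\subsection{Minimal models and pluricanonical forms}

\begin{theorem}[\cite{OAI}, {\cite[Theorem 1.1]{HJL}}]\label{thm:gmm}
Let $(Y,\Delta)$ be a log canonical pair, projective over a quasi-projective variety. If $K_Y+\Delta$ is relatively pseudo-effective, then $(Y,\Delta)$ has a relative good minimal model.
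\end{theorem}

The map to the minimal model extracts no divisors. For a projective snc pair, a minimal model program with scaling ends with a $\QQ$-factorial dlt pair. This is a good minimal model in the pseudo-effective case (by Theorem \ref{thm:gmm} and \cite{Bi}), and a Mori fiber space otherwise \cite{BCHM}.

Extend $f$ to a morphism of projective snc pairs $\ol f\colon(\ol X,\ol D)\to(\ol V,B)$, where $\ol D$ is the union of $\ol f^{-1}(B)$ and the closure of $D$. By flattening over the boundary, we may assume that $\ol X$ dominates a second snc compactification $(\ol X_0,\ol D_0)$, and that every divisor mapped by $\ol f$ into codimension $>1$ is contracted on $\ol X_0$. Put
\[
\omega:=\OO_{\ol X}\big(K_{\ol X}+\ol D-\ol f^*(K_{\ol V}+B)\big).
\]
A \emph{generating system} is a finite set of nonzero sections $s_j\in H^0(X_\xi,\omega^m)$ without common zeros on $X'_\xi$. Here $m\ge2$ is such that $m(K_{X'}+D')$ is the pull back of a Cartier divisor on $Z$. Let $C$ be an effective $\QQ$-divisor on $\ol V$. We say that the system has \emph{poles bounded by $C$} if $mC$ is integral and the $s_j$ extend to sections of $\omega^m(m\ol f^*C)$ over a big open subset of $\ol V$.

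\begin{lm}\label{lm:sections}
Let $A$ be an effective ample divisor on $\ol V$.
\begin{itemize}
\item[(a)] There are generating systems with poles bounded by $\epsilon A$, for arbitrarily small $\epsilon>0$.
\item[(b)] If $\Omega$ is a nonzero logarithmic pluricanonical form on $V$, there is a generating system with poles bounded by a divisor supported on the zeros of $\Omega$.
\end{itemize}
\end{lm}

\begin{proof}
(a) Take a Galois Kawamata cover $V_1\to\ol V$ such that the normalized base change $X_1\to V_1$ has reduced fibers in codimension 1. Let $D_1$ be the horizontal part of the reduced preimage of $\ol D$. By the logarithmic ramification formula, $\omega$ pulls back to $K_{X_1/V_1}+D_1$ over a big open subset of $V_1$.

On a log resolution, the direct images of the multiples of $K_{X_1/V_1}+D_1$ are weakly positive \cite{Ca04,Fu}. Multiplying sections, we obtain systems as in (a) defined over $V_1$. The elementary symmetric functions of the Galois conjugates of each section descend to $\ol X$. Raised to a common degree, the nonzero ones form the required system.

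(b) Put $L:=K_{\ol X_0}+\ol D_0$, and let $A_0$ be the push forward of $\ol f^*A$ to $\ol X_0$. Multiplying powers of the sections in (a) by powers of $\ol f^*\Omega$ gives sections of multiples of $L+\epsilon A_0$. Hence $L$ is pseudo-effective, and $(\ol X_0,\ol D_0)$ has a good minimal model.

On a common resolution of this model and of $X'$, write the pull back of $L$ as $P+R$, with $P$ semiample and $R$ the negative part in the sense of Nakayama \cite{Na}. Over $\xi$ it also equals $P'+R'$, where $P'$ is the pull back of $K_{X'}+D'$ and $R'\ge0$ is the fixed part. For a prime divisor $\Gamma$ dominating $V$, the lower semicontinuity of Nakayama's function $\sigma_\Gamma$ and (a) give
\[
\mult_\Gamma R=\sigma_\Gamma(L)\le\liminf_{\epsilon\to0}\sigma_\Gamma(L+\epsilon A_0)\le\mult_\Gamma R'.
\]
So, for $m$ sufficiently divisible, the global sections of $mL$ have no common zeros on $X'_\xi$. They are sections of $m(K_{\ol X}+\ol D)$, and it remains to divide them by a power of $\ol f^*\Omega$.
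\end{proof}

\subsection{Higgs bundles}

Let $(M,\Sigma)$ be a projective snc pair. Let $\mathbb H$ be an admissible graded-polarizable variation of mixed Hodge structure on $M\setminus\Sigma$ with unipotent local monodromy. The graded bundle of the Hodge filtration on Deligne's canonical extension is a Higgs bundle
\[
E=\bigoplus E^p,\qquad \theta\colon E^p\to E^{p-1}\otimes\Omega^1_M(\log\Sigma).
\]
Its formation commutes with exterior powers and with pull back under dominant morphisms of snc pairs.

\begin{theorem}[Brunebarbe \cite{Br}, Langer \cite{La}]\label{thm:nef}
If $\cG\subset E$ is a $\theta$-stable subbundle, then $(\det\cG)^{-1}$ is nef.
\end{theorem}

Indeed, $\theta$ is nilpotent, so $\det\cG$ lies in the kernel of the Higgs field of $\bigwedge^{\rk\cG}E$. This Higgs bundle is an iterated extension of those of pure variations, so it is semistable with vanishing Chern classes. By the cited results, which extend a theorem of Zuo \cite{Zu}, a subbundle contained in the kernel of such a Higgs field has nef dual.

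A vector bundle on $M$ is \emph{numerically flat} if its dual is nef and its determinant is numerically trivial. Such a bundle is an iterated extension of unitary flat bundles \cite{DPS}. It carries a canonical flat connection, and all morphisms between numerically flat bundles are horizontal \cite[\S3]{Si}.

\subsection{Flat logarithmic tangent sheaves}

\begin{prop}\label{prop:flat}
Let $(W,\Delta)$ be a projective $\QQ$-factorial dlt pair with $\Delta$ reduced and $K_W+\Delta\sim_\QQ0$. Let $\cQ$ be a torsion-free quotient of $T_W(-\log\Delta)$ that has a flat connection on a big open subset.
\begin{itemize}
\item[(a)] There is a quasi-\'etale cover $W'\to W$ such that the Albanese map $a\colon W'\to A$ is surjective with connected fibers, and the reflexive pull back of $\cQ$ is $a^*\cQ_0$ for a flat bundle $\cQ_0$ on $A$.
\item[(b)] If $\cQ=T_W(-\log\Delta)$, the cover can be chosen so that the preimage of $W\setminus\Delta$ is a nilvariety.
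\end{itemize}
\end{prop}

\begin{proof}
(a) The variety $W$ is klt. By \cite{GKP}, on some quasi-\'etale cover $W'$ the flat bundle extends to a flat bundle on all of $W'$. Let $\Delta'$ be the preimage of $\Delta$. Then $W'$ is klt, $(W',\Delta')$ is log canonical, and $\ol\kappa(W'_{\rm reg}\setminus\Delta')=0$.

Hence a resolution of $W'$ is special in the sense of Campana \cite{Ca11}. By \cite{Ca04}, its Albanese map is surjective with connected fibers, and the linear representations of its fundamental group have virtually abelian image. The Albanese map factors through $W'$, which has rational singularities. The same holds for \'etale covers of $W'$. On one of them the monodromy group is torsion-free abelian, so the representation factors through $\pi_1(A)$.

(b) Now $T_{W'}(-\log\Delta')=a^*\cQ_0$ is locally free. By the Lipman--Zariski theorem for klt spaces \cite{GKKP}, $N:=W'\setminus\Delta'$ is smooth. The differential of $a$ is the pull back of a generically surjective map $\cQ_0\to T_A$. Flat bundles on $A$ are numerically flat, so this map has constant rank and is surjective. Therefore local vector fields on $A$ lift to logarithmic vector fields on $W'$. It follows that $a$ is an analytic fiber bundle of pairs, whose fiber $(F,\Delta_F)$ has trivial logarithmic tangent sheaf.

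All orbits of $G:=\Aut^0(F,\Delta_F)$ in $F\setminus\Delta_F$ are open, so $G$ acts transitively there. Since $\ol\kappa(F\setminus\Delta_F)=0$, the group $G$ contains no $\mathbb G_a$. Thus it is quasi-abelian and, being commutative, it acts simply transitively.

The monodromy of the fiber bundle, with values in $\pi_0\Aut(F,\Delta_F)$, fixes an ample class. It is therefore finite, and we kill it by an \'etale cover of $A$. Then $G$ acts on $W'$ over $A$, and $N$ is a $G$-torsor. Let $\Gm^r$ and $A_1$ be the linear and the compact part of $G$. The $A_1$-torsor $N/\Gm^r\to A$ has a rational multisection, so its class is torsion, and it becomes trivial on a further \'etale cover. Then $N$ is a principal $\Gm^r$-bundle over $A\times A_1$.
\end{proof}

\section{The variation attached to a generating system}\label{sec:vhs}

Fix a generating system $\{s_j\}$ of degree $m$. We work over a dense affine open subset $V_0\subset V$, which we shrink as needed.

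Let $\wh X$ be a common log resolution of $X$ and $X'$. The divisor of $s_j$ on $\wh X$ is $H_j+mR'$, where $H_j$ is pulled back from $X'$ and $R'$ is exceptional over $X'$. Let $\wh D$ be the reduced divisor formed by the preimage of $D$, the support of $R'$, and the exceptional divisors of $\wh X\to X$. We replace the $s_j$ by general linear combinations with constant coefficients, which does not affect the bound on the poles. By Bertini's theorem, we may assume that $\wh D+\sum H_j$ is reduced and snc relative to $V_0$.

Let $Y_j$ be the \'etale $\mu_m$-cover of $\wh X\setminus(\wh D\cup H_j)$ defined by an $m$-th root of $s_j$. Choose an equivariant relative snc compactification $\ol Y_j$ mapping to $\wh X$. The root is a relative logarithmic $d$-form $\eta_j$ on $\ol Y_j$.

The degree $d$ cohomology of the fibers of $\bigsqcup Y_j\to V_0$ forms an admissible variation of mixed Hodge structure $\mathbb H$ \cite{SZ}. Its Hodge bundle $E^{d-q}$ is the $q$-th direct image of the sheaf of relative logarithmic $(d-q)$-forms, and $\eta:=(\eta_j)$ is a section of $E^d$. For $q\ge1$ define
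\[
\tau_q\colon T_{V_0}^{\otimes q}\to E^{d-q},\qquad v_1\otimes\dots\otimes v_q\mapsto\theta(v_1)\cdots\theta(v_q)\eta .
\]
We may assume that these maps have constant rank.

\subsection{An infinitesimal Torelli theorem}

\begin{lm}\label{lm:torelli}
Let $\cK:=\ker\tau_1$. If $V_0$ is small enough, then the fibers over any connected complex submanifold of $V_0$ tangent to $\cK$ are twists of each other. In particular, $\tau_1$ is injective if $f$ has maximal variation.
\end{lm}

\begin{proof}
Let $v$ be an algebraic section of $\cK$.

\emph{Step 1: lifting $v$.} Choose logarithmic lifts $v_\alpha$ of $v$ on an affine cover of $\ol Y_j$. The class $\theta(v)\eta_j$ is represented by the cocycle $\iota_{v_\alpha-v_\beta}\eta_j$. Since the class vanishes, the cocycle equals $\gamma_\alpha-\gamma_\beta$ for some relative logarithmic $(d-1)$-forms $\gamma_\alpha$. Define rational vertical vector fields $w_\alpha$ by $\iota_{w_\alpha}\eta_j=\gamma_\alpha$. Then the fields $v_\alpha-w_\alpha$ glue. Averaging over $\mu_m$, we obtain a rational vector field $v^j$ on $\wh X$ lifting $v$.

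Let $\Gamma\subset\wh X$ be a prime divisor dominating $V_0$. Let $e_j(\Gamma)\in\frac1m\mathbb Z_{\ge0}$ be the vanishing order along $\Gamma$ of $s_j^{1/m}$, viewed as a logarithmic form for $\wh D+H_j$. View $v^j$ as a rational section of $T_{\wh X}(-\log(\wh D+H_j))$. Its order along $\Gamma$ is an integer, so by construction
\begin{equation}\label{eq:pole}
v^j\text{ has a pole of order at most }\lfloor e_j(\Gamma)\rfloor\text{ along }\Gamma.
\end{equation}

\emph{Step 2: regularity on the minimal model.} The open set $\{s_j\neq0\}\subset X'$ has the form $g^{-1}(Z_j)$, and the $Z_j$ cover $Z$. A prime divisor $\Gamma$ of $g^{-1}(Z_j)$ dominating $V_0$ is also a divisor of $X$. It has $e_j(\Gamma)=0$, and it lies in $\wh D$ exactly when it lies in $D'$. By \eqref{eq:pole} and normality, after shrinking $V_0$ the field $v^j$ is regular on $g^{-1}(Z_j)$ and tangent to $D'$. Since $g_*\OO_{X'}=\OO_Z$, it induces a vector field $\ol v^j$ on $Z_j$.

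\emph{Step 3: the $\ol v^j$ glue.} Put $w:=v^i-v^j$, a vertical field, and $\Lambda:=\wh D+\sum H_l$. For $\Gamma$ not contained in $\sum H_l$, the number $e(\Gamma):=e_l(\Gamma)$ does not depend on $l$. On $H_l$ we have $e_l=1+\frac1m$, and $e_k=0$ for $k\ne l$.

Hence, as a logarithmic field for $\Lambda$, $w$ has a pole of order at most 1 along $\sum H_l$, and at most $e(\Gamma)$ along any other $\Gamma$. As a logarithmic form for $\Lambda$, every $s_l^{1/m}$ vanishes to at least these orders. So all the contractions $\iota_w\eta_l$ are global logarithmic forms on a resolution of the cover of a general fiber obtained by taking all the roots. By Deligne's theorem \cite{Del} they are closed. Writing $\eta_l=\varphi\eta_0$, we find
\[
0=d(\varphi\,\iota_w\eta_0)=d\varphi\wedge\iota_w\eta_0=w(\varphi)\,\eta_0 .
\]
Thus $w$ kills the ratios $s_l/s_0$. The field $\mathbb C(Z)$ is finite over the field that they generate over $\mathbb C(V)$, so $\ol v^i=\ol v^j$.

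\emph{Step 4: integration.} Applying the above to a frame of $\cK$, we get such lifts for every local holomorphic section $v$ of $\cK$. For small time, the flow of the glued field $\ol v$ identifies the compact fibers of $Z$ along an integral curve of $v$. As $g$ is proper, the flow of $v^j$ lifts this identification to the pair $(X',D')$ over any relatively compact open subset of $Z_j$. So nearby fibers along the curve are twists of each other. Being a twist is an equivalence relation, and the lemma follows.
\end{proof}

\subsection{The poles of the maps $\tau_q$}

The variation $\mathbb H$ may degenerate along divisors of $V$. Following \cite{VZ}, we show that $\tau_q$ does not see these degenerations.

Take the Galois \'etale cover of $V_0$ that trivializes the monodromy of $\mathbb H$ modulo 3, and an equivariant snc compactification $\wt V$ of it mapping to $\ol V$. On $\wt V$ the local monodromy is unipotent. We write $(E,\theta)$ also for the extended Higgs bundle.

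\begin{lm}\label{lm:poles}
Assume that the generating system has poles bounded by $C$. Let $\wt P\subset\wt V$ be a prime divisor lying over a prime divisor $P\subset\ol V$. Consider $\tau_q$ as a rational map from the pull back of $T_{\ol V}(-\log B)^{\otimes q}$ to $E^{d-q}$. Then its pole order along $\wt P$ is at most the multiplicity of $\wt P$ in the pull back of $C$.
\end{lm}

\begin{proof}
Localize at the generic point of $P$. There $\ol f^*\Omega^1_{\ol V}(\log B)$ is a subbundle of $\Omega^1_{\ol X}(\log\ol D)$. For $P\not\subset B$ this is the log smoothness of $f$, and for $P\subset B$ it is automatic. Let $\Omega^p_{\rm rel}$ be the $p$-th exterior power of the quotient, so that $\Omega^d_{\rm rel}=\omega$, and set
\[
J^q:=R^q\ol f_*(\Omega^{d-q}_{\rm rel}\otimes\omega^{-1}).
\]
The Koszul filtration of $\Omega^\bullet_{\ol X}(\log\ol D)\otimes\omega^{-1}$ gives connecting maps $\theta'\colon J^q\to J^{q+1}\otimes\Omega^1_{\ol V}(\log B)$. Hence, for logarithmic fields $v_1,\dots,v_q$ at $P$,
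\[
\zeta:=\theta'(v_1)\cdots\theta'(v_q)\,1
\]
is a regular section of $J^q$.

Let $\psi$ be the map from $\bigsqcup\ol Y_j$ to $X$. The roots of the $s_j$ form a section $\rho$ of $\psi^*\omega$. Pulling back forms and multiplying by $\rho$ respects the Koszul filtrations. Over $V_0$ this gives a morphism $(J,\theta')\to(E,\theta)$ sending $1$ to $\eta$, hence $\zeta$ to $\tau_q(v_1\otimes\dots\otimes v_q)$.

Let $u$ be a local equation of $P$, and put $c:=\mult_PC$. Choose a discrete valuation ring $\OO'$ dominating $\OO_{\wt V,\wt P}$, in a finite field extension, which contains $u^c$ and over which the $Y_j$ have semistable snc compactifications mapping to $\ol X$. On these models relative logarithmic forms pull back to relative logarithmic forms. Moreover $u^c\rho$ is regular, because its $m$-th power is. Therefore $u^c\tau_q(v_1\otimes\dots\otimes v_q)$ comes from the $q$-th cohomology of the relative logarithmic $(d-q)$-forms on the semistable models. By \cite{SZ}, this cohomology gives the lattice $E^{d-q}\otimes\OO'$.
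\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:iso}}

Let $(W,\Delta)$ be the outcome of a minimal model program for $(\ol V,B)$. No divisor is extracted, so a big open subset $W^\circ\subset W$ is identified with an open subset of $\ol V$, compatibly with the boundaries. Put $T:=T_W(-\log\Delta)$, and measure degrees with an ample divisor $H$ on $W$.

We first assume that $T$ has no quotient of negative degree. Afterwards we show that this case suffices.

\subsection{Special case: $T$ has no quotient of negative degree}

\begin{prop}\label{prop:special}
Assume that every torsion-free quotient of $T$ has degree $\ge0$.
\begin{itemize}
\item[(a)] If $f$ has maximal variation, then $\deg T=0$.
\item[(b)] If $K_W+\Delta\sim_\QQ0$, there is a generating system for which the torsion-free quotient $\cQ$ of $T$ defined by $\tau_1$ has a flat connection on a big open subset.
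\end{itemize}
\end{prop}

\begin{proof}
Take a generating system with poles bounded by $C$, and perform the construction of \S\ref{sec:vhs}. Let $\cQ_q$ be the torsion-free quotient of $T^{\otimes q}$ defined by $\tau_q$, so that $\cQ=\cQ_1$. Minimal slopes are additive in tensor products, hence $\deg\cQ_q\ge0$.

Let $\cG^q\subset E^{d-q}$ be the saturation of the image of $\tau_q$ on $\wt V$. After an equivariant modification we may assume that the $\cG^q$ are subbundles, and that there is a morphism $\pi\colon\wt V\to W$. We measure degrees on $\wt V$ by $(\pi^*H)^{n-1}/\deg\pi$. Divisors contracted by $\pi$ have degree 0, so Lemma \ref{lm:poles} gives
\begin{equation}\label{eq:deg}
\deg\cG^q\ \ge\ \deg\cQ_q-n^q\deg C_W ,
\end{equation}
where $C_W$ is the push forward of $C$ to $W$. On the other hand, $\cG^{\ge p}:=\bigoplus_{q=p}^d\cG^q$ is $\theta$-stable for every $p\ge1$. By Theorem \ref{thm:nef},
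\begin{equation}\label{eq:nef}
(\det\cG^{\ge p})^{-1}\ \text{is nef.}
\end{equation}

(a) By Lemma \ref{lm:torelli} we have $\cQ_1=T$. Take $C=\epsilon A$ as in Lemma \ref{lm:sections}(a). Then
\[
0\ \ge\ \deg\cG^{\ge1}\ \ge\ \deg T-\epsilon\,(n+\dots+n^d)\deg A_W .
\]
The coefficient of $\epsilon$ does not depend on the generating system. Letting $\epsilon\to0$ gives $\deg T\le0$, hence $\deg T=0$.

(b) The zeros of a nonzero logarithmic pluricanonical form on $V$ are contracted on $W$. So by Lemma \ref{lm:sections}(b) we can take $C_W=0$. Now \eqref{eq:deg} and \eqref{eq:nef} force $\deg\cG^q=\deg\cQ_q=0$ for all $q$. This has two consequences. First, $\tau_1$ induces an isomorphism $\pi^*\cQ\cong\cG^1$ over a big open subset of $W$. Second, each $\det\cG^{\ge p}$ is numerically trivial, because a nef divisor of degree 0 with respect to a nef and big class is numerically trivial. In particular $\det\cG^1\equiv0$.

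We may assume $\cG^1\ne0$. Let $\pp\to\wt V$ be the bundle of lines in $\cG^1$. On $\pp$, the sum $\OO_\pp(-1)\oplus\cG^{\ge2}$ is a $\theta$-stable subbundle of the pull back of $E$. By Theorem \ref{thm:nef}, the line bundle $\OO_\pp(1)\otimes(\det\cG^{\ge2})^{-1}$ is nef, and hence so is $\OO_\pp(1)$. Thus $\cG^1$ is numerically flat.

The Galois group of $\pi$ acts on $\cG^1$ and preserves its canonical flat connection. Over a big open subset of $W$, the map $\pi$ is a finite Galois cover of smooth varieties, and $\cG^1\cong\pi^*\cQ$ equivariantly. Invariant 1-forms are pull backs, so the connection descends to $\cQ$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $V$ be a counterexample of minimal dimension. By Theorem \ref{thm:gmm}, $K_{\ol V}+B$ is not pseudo-effective, so $(W,\Delta)$ is a Mori fiber space. Let $F$ be a very general fiber. Then $F\cap W^\circ$ is big in $F$, and $-(K_W+\Delta)$ is ample on $F$. Hence the subvariety $(F\cap W^\circ)\setminus\Delta$ of $V$ has $\ol\kappa=-\infty$. The family has maximal variation over it, so by minimality $F=W$. Thus $W$ has Picard number 1 and $\deg T>0$.

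Suppose that $T$ has a torsion-free quotient of negative degree, necessarily of rank $p<n$. The dual of its determinant is an ample $\QQ$-Cartier subsheaf of $\Omega^{[p]}_W(\log\Delta)$. This contradicts the Bogomolov--Sommese vanishing theorem for log canonical pairs \cite{GKKP}. So Proposition \ref{prop:special}(a) applies and gives $\deg T=0$, a contradiction.
\end{proof}

Assume now $\ol\kappa(V)=0$, so that $K_W+\Delta\sim_\QQ0$. A general complete intersection curve on $W$ lies in $W^\circ$ and is movable on $\ol V$. Since $K_{\ol V}+B$ is pseudo-effective, all quotients of $\Omega^1_{\ol V}(\log B)$ have non-negative degree on movable classes \cite{CP}. As $\deg T=0$, it follows that $T$ is semistable. So Proposition \ref{prop:special}(b) applies, and then Proposition \ref{prop:flat} gives a quasi-\'etale cover $W'\to W$.

Let $V'\subset W'$ be the preimage of $W^\circ\setminus\Delta$. It is a big open subset of $W'\setminus\Delta'$ and has $\ol\kappa(V')=0$. By purity of the branch locus, it is finite \'etale over the open subset $W^\circ\setminus\Delta$ of $V$.

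\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $\ol\kappa(V)=0$, then $\cQ=T$ by Lemma \ref{lm:torelli}. By Proposition \ref{prop:flat}(b) we may assume that $N:=W'\setminus\Delta'$ is a nilvariety, and we take $S:=N\setminus V'$.

Conversely, a nilvariety $N$ has an snc compactification with trivial log canonical class, so $\ol\kappa(N\setminus S)=0$. The open subset of $V$ that it covers has $\ol\kappa=0$ as well. Therefore $\ol\kappa(V)\le0$, and equality holds by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $\ol F$ be a general fiber of $a\colon W'\to A$, and put $F:=\ol F\cap V'$. The sheaf $a^*\cQ_0^\vee\subset\Omega^{[1]}_{W'}(\log\Delta')$ is trivial on $\ol F$. By the extension theorem of \cite{GKKP}, its sections over $\ol F$ define logarithmic 1-forms on $F$. All of these are pulled back from the quasi-Albanese variety of $F$. So the general fibers of the quasi-Albanese map, which are irreducible by \cite{Ka81}, are tangent to $\cK$. We conclude by Lemma \ref{lm:torelli}.
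\end{proof}

\subsection{Every nilvariety occurs}\label{sec:ex}

It remains to prove the last assertion of Theorem \ref{thm:main}. Let $A$ be an abelian variety, possibly a point. Let $L$ be an ample line bundle on $A$ with a section $\vartheta$ whose divisor $\Theta$ is smooth. Write $L_x$ for the translate of $L$ by $x\in A$. By the theorem of the square, the triples
\[
(x,y,\iota),\qquad \iota\colon L_x\otimes L_y\xrightarrow{\ \sim\ }L_{x+y}\otimes L,
\]
form a principal $\Gm$-bundle $P\to A\times A$. We first build a family over $P$.

Given a triple, let $(L_1,\dots,L_4):=(L_x,L_y,L_{x+y},L)$, and let $\vartheta_i$ be the corresponding translates of $\vartheta$. The equation $\iota(u_1u_2)=u_3u_4$, with $u_i\in L_i$ nonzero, defines a principal $\Gm^3$-bundle $U\to A$. Fix a smooth projective toric compactification of $\Gm^3$ on which the four characters $u_i$ extend to morphisms to $\pp^1$. Let $\ol U\to A$ be the associated bundle.

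The maps $\ol U\to\pp(\OO\oplus L_i)$ are surjective on logarithmic tangent bundles, and the graph of $\vartheta_i$ is transverse to the zero section. So the preimage $\Gamma_i\subset\ol U$ of this graph is smooth and has normal crossings with the boundary.

Give $\ol U\times\pp^1$ its toric boundary, and blow up successively the copies of $\Gamma_1,\dots,\Gamma_4$ in the strict transform of $\ol U\times\{0\}$. This strict transform remains isomorphic to $\ol U$, so each center is smooth, however the $\Gamma_i$ meet one another. The strict transform of the boundary is snc and anticanonical. We obtain a log smooth family over $P$ whose fibers are their own minimal models.

A projective variety has only countably many contractions. Hence a fiber determines $(U\to A,\Gamma_1,\dots,\Gamma_4)$ up to isomorphism and countably many choices. From these data we recover the divisor of $\vartheta_i$, as the locus over which $\Gamma_i\cap U$ is empty. Only finitely many automorphisms of $A$ preserve $\Theta$, so this gives $x$ and $y$ up to finitely many choices. Next, $\Gamma_4$ determines the function $u_4/\vartheta_4$ up to inversion. Its restriction to $\Gamma_1\cap\Gamma_2\cap\Gamma_3\cap U$ is $\iota(\vartheta_1\vartheta_2)/\vartheta_3\vartheta_4$, which gives $\iota$. So every fiber is isomorphic to at most countably many others. Counting contractions again, the same holds for the product family over $P^r$.

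Finally, let $N\to A$ be a nilvariety, given by line bundles $M_1,\dots,M_r$. Up to sign, $P$ is the pull back of the Poincar\'e bundle $\mathcal P$ under $\mathrm{id}\times\lambda_L$, where $\lambda_L\colon A\to\widehat A$ is the polarization. We have
\[
M_i^{2}\cong(\mathrm{id},\lambda_{M_i}+c_i)^*\mathcal P,\qquad c_i:=M_i\otimes[-1]^*M_i^{-1}\in\widehat A.
\]
Since $\lambda_L$ is an isogeny, a nonzero power of $M_i$ is the pull back of $P$ under $(\mathrm{id},h_i)$, for some morphism $h_i\colon A\to A$. This gives a quasi-finite morphism $N\to P^r$. When $r=0$ we use instead a section of $P$ over $A\times\{0\}$. The pulled back family has maximal variation.\qed

\end{document}
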